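\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Torsion}{Torsion}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title[Orbits with non-zero torsion: elementary proofs]
{Orbits with non-zero torsion on the disc and the torus: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

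\begin{abstract}
B\'eguin and Rezig Boubaker found two classes of surface diffeomorphisms which
must have an orbit along which tangent vectors rotate at a non-zero average
speed. They are the non-trivial compactly supported area-preserving
diffeomorphisms of the disc, and the diffeomorphisms of the torus isotopic to the
identity whose rotation set has non-empty interior. We give short proofs of both
results in class $C^1$. Beyond textbook facts, we use only Franks' theorem on
periodic orbits with a given rotation vector. On the disc, Schauder's fixed point
theorem replaces Viterbo's spectral invariants. On the torus, a one-line recursion
in a free group replaces pseudo-Anosov theory, global shadowing and Markov
partitions.
\end{abstract}

\maketitle

\section{Introduction}

A circle homeomorphism has a single rotation number. For a surface diffeomorphism
there are several kinds of rotation to measure. An orbit may travel around the
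handles of the surface, two orbits may wind around each other, and a tangent vector
may spin while it is carried along an orbit. The average speed of this last motion
is the \emph{torsion} of the orbit. It is recalled in
section~\ref{s.torsion}.

This invariant goes back to Ruelle \cite{Ru}. Gambaudo and Ghys \cite{GG} studied
its mean value, together with that of the \emph{linking number}, which measures the
winding of two orbits. Matsumoto and Nakayama \cite{MN} found invariant measures of
zero torsion on the torus. Two general criteria for \emph{non-zero} torsion were
established by B\'eguin and Rezig Boubaker \cite{BB}. Both rest on the principle
that linking forces torsion, which Florio \cite{Fl} later put in a sharp form.

Our aim is to prove these two criteria by elementary means. The first one is about
the open unit disc $\D$.

\begin{thm}[\cite{BB}]\label{thm1}
Let $f\neq\Id$ be a compactly supported $C^1$ diffeomorphism of $\D$ which
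preserves area. Then the torsion of some orbit of $f$ exists and is not zero.
\end{thm}

We keep the plan of \cite{BB}: a fixed point with non-zero action produces linking,
and linking produces torsion. In \cite{BB} the fixed point is supplied by a theorem
of Viterbo \cite{Vi}, which relies on homological min-max invariants of generating
functions. Here we obtain it directly, as a limit point of one bounded solution of an
ordinary differential equation, and this solution is given by Schauder's theorem.
The passage from linking to torsion, which takes several pages in \cite{BB} and in
\cite{Fl}, is reduced to following an argument around a rectangle.

Now let $f$ be a homeomorphism of $\T^2=\R^2/\Z^2$ isotopic to the identity, and
$\tilde f$ a lift to $\R^2$. The \emph{rotation set} of $\tilde f$ consists of the
limits of the sequences $(\tilde f^{n_j}(z_j)-z_j)/n_j$ with $z_j\in\R^2$ and
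$n_j\to\infty$ \cite{MZ}. Changing the lift only translates this set.

\begin{thm}[\cite{BB}]\label{thm2}
Let $f$ be a $C^1$ diffeomorphism of $\T^2$, isotopic to the identity, whose
rotation set has an interior point. Then $f$ has an orbit with non-zero torsion. In
fact it has one with positive torsion and one with negative torsion.
\end{thm}

The proof in \cite{BB} punctures the torus along periodic orbits given by Franks'
theorem \cite{Fr}. The resulting mapping class is pseudo-Anosov \cite{LM}. Linked
orbits are built from a Markov partition of the model, and are carried back to $f$
by Handel's shadowing theorem \cite{Ha}. We keep only the periodic orbits. Their
braid on the torus may be very complicated. In the plane, however, we can select
lifts which never come near each other, and these move like points on straight
lines. Their braid is then explicit, and it forces linking.

\subsection*{Comments and questions}
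\begin{enumerate}
\item Proposition~\ref{p.link} is Florio's theorem, and
proposition~\ref{p.action} is a case of Viterbo's. Both are proved here in full. For
the first, the use of polar coordinates and of an extremal parameter comes from
\cite{BB}, and the homotopy from secants to tangents is that of Hopf \cite{Hopf}.
For the second, we use Chaperon's discrete action \cite{Ch}. The study of bounded
gradient lines is due to Conley and Zehnder \cite{CZ}, and the idea of making such a
line pass through a prescribed point appears in Hofer's work \cite{Ho}. The relation
between action and mean linking is well known; in \cite{BB} it is attributed to the
experts and was learned from Le~Calvez.

\item Viewing orbits as stirring rods is an idea from fluid mixing \cite{BAS,GTF},
and the computation in section~\ref{s.thm2} is an instance of Artin's action of
braids on a free group \cite{Ar}. That crossing trajectories force new ones is also
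the principle of the forcing theory of Le~Calvez and Tal \cite{LCT}, which we do not
use. We have not seen elsewhere the arrangement of rods of section~\ref{s.thm2}, nor
its use for torsion.

\item It is noted in \cite{BB} that Le~Calvez's foliation theorem \cite{LC} can
replace Viterbo's result, and then covers other invariant measures. Our proof of
theorem~\ref{thm1} needs the area.

\item It is asked in \cite{BB} whether the orbits can be chosen periodic, and
whether the torsion in theorem~\ref{thm2} can be bounded below by a multiple of the
inner radius of the rotation set. Our arguments settle neither question.
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{s.torsion} contains the definitions and a standard ergodic lemma.
Section~\ref{s.link} reduces both theorems to a linear lower bound for linking. This
bound is proved for the disc in section~\ref{s.thm1} and for the torus in
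section~\ref{s.thm2}. These last two sections are independent.

\subsection*{Conventions and notations}
We identify $\R^2$ with $\C$, and use the constant trivializations of the tangent
bundles of $\C$ and $\T^2$. Angles and variations of argument are counted in turns.
An isotopy $(f_t)$ of diffeomorphisms starts at $f_0=\Id$, and $f_t(z)$ and $df_t(z)$
are continuous in $(t,z)$.

\section{Torsion of an orbit}\label{s.torsion}

Let $f$ be a diffeomorphism of $\D$ or $\T^2$, and let $(f_t)_{0\le t\le1}$ be an
isotopy ending at $f$. Extend it to $t\ge0$ by $f_{t+1}=f_t\circ f$. On the disc, as
in \cite{BB}, the isotopy is required to be supported in a compact subset of $\D$,
and we extend it by the identity to $\C$. It need not preserve area. With these
conventions the torsion does not depend on the isotopy, but we shall not need this:
the proofs work for any choice. Let $X$ denote $\overline\D$ or $\T^2$.

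\begin{defi}
For $\xi\neq0$, let $\Tor_n(z,\xi)$ be the variation of the argument of
$df_t(z)\xi$ for $t\in[0,n]$. The \emph{torsion} of the orbit of $z$ is
$\Torsion(z)=\lim_{n\to\infty}\frac1n\Tor_n(z,\xi)$, when this limit exists.
\end{defi}

The maps $df_t(z)$ preserve the cyclic order of directions, so changing $\xi$ changes
$\Tor_n(z,\xi)$ by less than $1$. The choice of $\xi$ therefore plays no role in the
limit.

\begin{lem}\label{l.ergodic}
If $\limsup_n\frac1n\max_{X\times\Sph^1}\Tor_n>0$, then some orbit has positive
torsion. If $\liminf_n\frac1n\min_{X\times\Sph^1}\Tor_n<0$, then some orbit has
negative torsion.
\end{lem}

\begin{proof}
The function $\Tor_n$ is the $n$-th Birkhoff sum of the continuous function $\Tor_1$
for the map induced by $df$ on the compact space $X\times\Sph^1$. Suppose that
$\Tor_{n_j}(z_j,\xi_j)\ge cn_j$ with $c>0$ and $n_j\to\infty$. Let $\mu$ be a weak
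limit of the uniform measures on the orbit segments of length $n_j$ starting at
$(z_j,\xi_j)$. It is an invariant probability measure and $\int\Tor_1\,d\mu\ge c$.
By Birkhoff's theorem, $\frac1n\Tor_n$ converges at some point to a limit $\ge c$.
The negative case is the same.
\end{proof}

\section{From linking to torsion}\label{s.link}

In this section $(f_t)_{t\ge0}$ is an isotopy of $C^1$ diffeomorphisms of $\C$, and
$\Tor_n$ is defined as above.

\begin{defi}
For $z\neq z'$, let $\Lk_n(z,z')$ be the variation of the argument of
$f_t(z')-f_t(z)$ for $t\in[0,n]$.
\end{defi}

\begin{pro}[Florio \cite{Fl}]\label{p.link}
For all $z\ne z'$ and $n\ge1$, there is a point $\zeta$ of the segment $[z,z']$ such
that $\Tor_n(\zeta,z'-z)=\Lk_n(z,z')$.
\end{pro}

\begin{proof}
It is enough to find $\zeta\in[z,z']$ with $\Tor_n(\zeta,z'-z)\ge\Lk_n(z,z')$.
Indeed, conjugating by a reflection then gives a point with the opposite inequality,
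and the intermediate value theorem applies.

Put $\xi=z'-z$ and $z_s=z+s\xi$. The quotient $(f_t(z_s)-f_t(z))/(s\xi)$ extends to a
continuous non-vanishing function of $(t,s)\in[0,n]\times[0,1]$, with value
$(df_t(z)\xi)/\xi$ at $s=0$. It equals $1$ for $t=0$. So there is a continuous
complex function $Q$ with $Q(0,s)=0$ and
\begin{equation}\label{e.Q}
f_t(z_s)-f_t(z)=\xi\,s\,e^{Q(t,s)}.
\end{equation}
The number $\frac1{2\pi}\im Q(n,s)$ is $\Lk_n(z,z_s)$ for $s>0$, and $\Tor_n(z,\xi)$
for $s=0$. Let $a\in[0,1]$ be a point where it is maximal. If $a=0$, take $\zeta=z$.
Otherwise consider
\[
W(t,s)=\frac{\big(\log a+Q(t,a)\big)-\big(\log s+Q(t,s)\big)}{\log a-\log s},
\qquad 0\le t\le n,\quad 0<s<a .
\]
By \eqref{e.Q} and the injectivity of $f_t$, this function does not vanish. It extends
continuously to the rectangle $[0,n]\times[0,a]$, with
\[
W(t,0)=1,\qquad
W(t,a)=1+a\,\partial_sQ(t,a)=e^{-Q(t,a)}\,\frac{df_t(z_a)\xi}{\xi}\neq0 .
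\]
The first formula holds because $Q$ is bounded. The second follows by differentiating
\eqref{e.Q}, which also shows that $\partial_sQ$ is continuous for $s>0$.

Since $W=1$ on the sides $t=0$ and $s=0$, its argument has the same variation along
the sides $s=a$ and $t=n$. Along $s=a$, this variation is
$\Tor_n(z_a,\xi)-\Lk_n(z,z_a)$. Along $t=n$, the function $W$ starts at $1$ and, by
the choice of $a$, stays in the half-plane $\im W\ge0$. So the variation lies in
$[0,\frac12]$, and
\[
\Tor_n(z_a,\xi)\ge\Lk_n(z,z_a)\ge\Lk_n(z,z').\qedhere
\]
\end{proof}

We return to the two settings of section~\ref{s.torsion}. For the disc, we consider
$\Lk_n$ on pairs of points of the convex set $\overline\D$. For the torus, we consider
it on pairs of points of $\C$, using the lifted isotopy; this isotopy has the same
function $\Tor_n$. Proposition~\ref{p.link} and lemma~\ref{l.ergodic} give:

\begin{corol}\label{c.criterion}
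If $\limsup_n\frac1n\sup\Lk_n>0$, then $f$ has an orbit with positive torsion. If
$\liminf_n\frac1n\inf\Lk_n<0$, then $f$ has an orbit with negative torsion.
\end{corol}

The pair of points is allowed to depend on $n$. We shall therefore never have to
construct two linked orbits.

\section{Proof of theorem~\ref{thm1}}\label{s.thm1}

Let $\lambda=y\,dx$. For a piecewise $C^1$ loop $c$ in the plane, Green's formula
reads
\begin{equation}\label{e.green}
\int_c\lambda=-\iint_{\C}\ind(c,\cdot)\,dx\,dy,
\end{equation}
where $\ind(c,w)$ is the winding number of $c$ around $w$. Let $\phi$ be a compactly
supported area-preserving $C^1$ diffeomorphism of the plane. It preserves winding
numbers, so \eqref{e.green} shows that $\phi^*\lambda-\lambda$ has zero integral on
every loop.

\begin{defi}
The \emph{action} of $\phi$ is the compactly supported $C^1$ function $A_\phi$ such
that $dA_\phi=\phi^*\lambda-\lambda$.
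\end{defi}

The action vanishes outside any disc containing the support of $\phi$, and
\begin{equation}\label{e.cocycle}
A_{\phi\circ\psi}=A_\phi\circ\psi+A_\psi .
\end{equation}
From now on, $f$ is as in theorem~\ref{thm1}, extended by the identity to the plane.

\begin{pro}[Viterbo \cite{Vi}]\label{p.action}
There is a fixed point $p$ of $f$ with $A_f(p)\neq0$.
\end{pro}

We first explain why this implies the theorem.

\begin{proof}[Proof of theorem~\ref{thm1}, assuming proposition~\ref{p.action}]
The point $p$ lies in $\D$. Let $\gamma$ be the segment from the boundary point $1$ to
$p$. Let $c_n$ be the loop formed by $f^n(\gamma)$ followed by $\gamma$ reversed. By
\eqref{e.cocycle},
\[
\int_{c_n}\lambda=A_{f^n}(p)-A_{f^n}(1)=nA_f(p).
\]
Since $c_n\subset\overline\D$, formula \eqref{e.green} gives a point
$w\in\D\setminus c_n$ with $|\ind(c_n,w)|\ge n|A_f(p)|/\pi$. Put $z=f^{-n}(w)$. Neither
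$z$ nor $w$ lies on $\gamma$.

The function $f_t(\gamma(s))-f_t(z)$ does not vanish on the rectangle
$0\le s\le1$, $0\le t\le n$. Along the sides $s=0$ and $s=1$, its argument varies by
$\Lk_n(z,1)$ and $\Lk_n(z,p)$. Along the sides $t=0$ and $t=n$, the variations are
within $\frac12$ of $0$ and of $\ind(c_n,w)$ respectively, because a segment is seen
under an angle less than $\frac12$ from any point not on it. Finally
$|\Lk_n(z,1)|<\frac12$, because $1-f_t(z)$ has positive real part. Hence
\[
|\Lk_n(z,p)|\ge \frac{|A_f(p)|}{\pi}\,n-\frac32 ,
\]
and corollary~\ref{c.criterion} applies.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p.action}]
We replace $f$ by a commutator, for which an area-preserving isotopy can be written
down. Let $\tau_a(x,y)=(x+a,y)$ and
\[
g_t=f\circ\tau_{3t}\circ f^{-1}\circ\tau_{-3t}\quad(0\le t\le1),\qquad g=g_1 .
\]
Thus $g=f\circ\check f^{-1}$, where $\check f=\tau_3\circ f\circ\tau_{-3}$ is supported
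in the disc $\D+3$, which is disjoint from $\D$. In particular $g\neq\Id$. If $p$ is
fixed by $g$, then it is fixed by $f$ and $\check f$, so $p-3$ is fixed by $f$ too.
Since $\tau_3$ preserves $\lambda$, formula \eqref{e.cocycle} gives
$A_g(p)=A_f(p)-A_f(p-3)$. It is therefore enough to find two fixed points of $g$ with
different actions.

The maps $g_t$ preserve area and are supported in a common disc. For $N$ large,
\[
g=\phi_{N-1}\circ\dots\circ\phi_0,\qquad \phi_j=g_{(j+1)/N}\circ g_{j/N}^{-1},
\]
where each $d\phi_j$ is uniformly close to the identity. Write $\phi_j(x,y)=(X,Y)$.
Then $\partial X/\partial x>0$, so $(X,y)$ is a global system of coordinates. Define a
compactly supported $C^1$ function $h_j$ by
\begin{equation}\label{e.h}
A_{\phi_j}(x,y)=y(X-x)+h_j(X,y).
\end{equation}
From $dA_{\phi_j}=Y\,dX-y\,dx$ we get $dh_j=(Y-y)\,dX+(x-X)\,dy$. So the relation
$\phi_j(x,y)=(X,Y)$ is equivalent to
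\begin{equation}\label{e.gen}
x=X+\partial_2h_j(X,y),\qquad Y=y+\partial_1h_j(X,y).
\end{equation}
Let $E$ be the Euclidean space of cyclic sequences $u=(z_j)_{j\in\Z/N\Z}$ of points
$z_j=(x_j,y_j)$ of the plane, and set
\[
\Phi(u)=\sum_j y_j(x_{j+1}-x_j)+\sum_j h_j(x_{j+1},y_j).
\]

\begin{claim}\label{c.crit}
If $u$ is a critical point of $\Phi$, then $g(z_0)=z_0$ and $\Phi(u)=A_g(z_0)$.
\end{claim}

\begin{proof}
The equations $\partial\Phi/\partial y_j=0$ and $\partial\Phi/\partial x_{j+1}=0$ are
the equations \eqref{e.gen} for $\phi_j(z_j)=z_{j+1}$. So $g(z_0)=z_0$, and
$\Phi(u)=\sum_jA_{\phi_j}(z_j)=A_g(z_0)$ by \eqref{e.h} and \eqref{e.cocycle}.
\end{proof}

\begin{claim}\label{c.bounded}
For every point $q$ of the plane, the equation $\dot u=\nabla\Phi(u)$ has a bounded
solution $u:\R\to E$ such that the first point $z_0$ of $u(0)$ is $q$.
\end{claim}

\begin{proof}
The two sums in $\Phi$ give $\nabla\Phi(u)=Lu+b(u)$, where $L$ is linear and
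symmetric, and $b$ is continuous and bounded. The kernel of $L$ consists of the
constant sequences. Let $P$ be the orthogonal projection onto it.

Given a continuous path $w:\R\to E$ with $|w|\le\sup|b|$, we define a solution $v=Sw$
of $\dot v=Lv+w$, using an orthonormal eigenbasis of $L$. A coordinate with eigenvalue
$\nu\ne0$ is given by
\[
\int_{-\infty}^s e^{\nu(s-\sigma)}w_\nu(\sigma)\,d\sigma\quad\text{if }\nu<0,
\qquad
-\int_s^{\infty} e^{\nu(s-\sigma)}w_\nu(\sigma)\,d\sigma\quad\text{if }\nu>0,
\]
where $w_\nu$ is the same coordinate of $w$. For $Pv$ we take the unique primitive of
$Pw$ for which the first point of $v(0)$ is $q$. These formulas give a constant $C$,
independent of $w$, such that
\[
|v-Pv|\le C,\qquad|\dot v|\le C,\qquad|v(0)|\le C .
\]
The $C$-Lipschitz paths $u:\R\to E$ with $|u(0)|\le C$ form a convex set, which is
compact for locally uniform convergence. The map $u\mapsto S(b\circ u)$ sends this set
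to itself, and is continuous by dominated convergence. By the Schauder--Tychonoff
theorem it has a fixed point $u$. This is a solution of $\dot u=\nabla\Phi(u)$ with
the required first point, and $|u-Pu|\le C$.

It remains to bound $Pu$. There is $C'$ such that, when $|Pu|\ge C'$, every point
$(x_{j+1},y_j)$ lies outside the support of $h_j$. Then $P\dot u=Pb(u)=0$. So $|Pu|$
never exceeds $\max(C',|Pu(0)|)$.
\end{proof}

Apply claim~\ref{c.bounded} to a point $q$ which is not fixed by $g$. By
claim~\ref{c.crit}, $u(0)$ is not critical. The function $\Phi\circ u$ is bounded and
has derivative $|\nabla\Phi(u)|^2$, so it has finite limits $c_-<c_+$ at $\mp\infty$.
This derivative is integrable, hence tends to $0$ along a sequence going to $-\infty$
and along one going to $+\infty$. Since $u$ is bounded, we obtain critical points of
$\Phi$ with values $c_-$ and $c_+$. By claim~\ref{c.crit}, they give two fixed points
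of $g$ with different actions.
\end{proof}

\section{Proof of theorem~\ref{thm2}}\label{s.thm2}

We use the following result on periodic orbits.

\begin{pro}[Franks \cite{Fr}]\label{p.franks}
Let $\tilde f$ be a lift of a homeomorphism of $\T^2$ isotopic to the identity, and
let $v\in\Q^2$ be an interior point of its rotation set. Then there are $z\in\R^2$ and
an integer $m\ge1$ such that $mv\in\Z^2$ and $\tilde f^m(z)=z+mv$.
\end{pro}

For each integer $k\ge0$, we call \emph{rod number $k$} the moving point
\[
r_k(t)=i^k\big(1+i(t-t_k)\big),\qquad\text{where } t_k=\tfrac52k .
\]
It has constant velocity $i^{k+1}$. It runs counterclockwise along the line carrying
one side of the square with vertices $\pm1\pm i$, and is at the two ends of this side
at the times $t_k\pm1$. Each rod makes only half a turn around the origin. But rod
$k+1$ crosses the track of rod $k$ shortly after rod $k$ has passed, and picks up the
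material that rod $k$ is dragging. The next lemma says that this relay goes on
indefinitely.

\begin{lem}\label{l.rods}
Let $K\ge1$ and $T=t_K$. Let $(g_t)_{0\le t\le T}$ be an isotopy of homeomorphisms of
$\C$ with $g_0=\Id$ and $g_t(0)=0$. Suppose that there are points $a_0,\dots,a_K$ such
that
\[
|g_t(a_k)-r_k(t)|\le\tfrac1{20}\qquad(0\le k\le K,\quad0\le t\le T).
\]
Then, for some $z\neq0$, the argument of $g_t(z)$ increases by at least $\frac K4-1$
between $t=0$ and $t=T$.
\end{lem}

\begin{proof}[Proof of theorem~\ref{thm2}, assuming lemma~\ref{l.rods}]
Lift the isotopy to an isotopy $(\tilde f_t)$ of $\C$. It commutes with the
translations by $\Z^2$. Choose $v_0\in\Q^2$ and a rational $\varepsilon>0$ such that
the five vectors $v_0$ and $v_0+\varepsilon i^k$ $(0\le k\le3)$ are interior to the
rotation set of $\tilde f_1$. If $v$ is one of them and $z$ is given by
proposition~\ref{p.franks}, then $\tilde f_t(z)-tv$ is periodic in $t$, hence bounded.
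We may translate $z$ by $\Z^2$. So there is a constant $C$ such that, for each of the
five vectors $v$ and each $p\in\C$, some point $z(p,v)$ satisfies
\[
|\tilde f_t(z(p,v))-p-tv|\le C\qquad\text{for all }t\ge0 .
\]
Choose an integer $q\ge1$ such that $R=\frac25\varepsilon q$ is at least $40C$. Let
$o=z(0,v_0)$. We follow the orbit of $o$ and rescale space and time:
\[
g_t(z)=\frac{\tilde f_{Rt/\varepsilon}(o+Rz)-\tilde f_{Rt/\varepsilon}(o)}{R}.
\]
Then $g_0=\Id$ and $g_t(0)=0$. Define $a_k$ by
$o+Ra_k=z\big(Rr_k(0),\,v_0+\varepsilon i^{k+1}\big)$. Since
$r_k(t)=r_k(0)+ti^{k+1}$, we have
\[
|g_t(a_k)-r_k(t)|\le\frac{2C}R\le\frac1{20}\qquad\text{for all }k\ge0,\ t\ge0 .
\]
The time $t_K$ for $(g_t)$ corresponds to the time $qK$ for $(\tilde f_t)$. For every
$K$, lemma~\ref{l.rods} therefore gives a point $z\neq0$ with
\[
\Lk_{qK}(o,o+Rz)\ge\frac K4-1 .
\]
By corollary~\ref{c.criterion}, some orbit has positive torsion. Conjugating $f$ by the
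reflection $z\mapsto\bar z$ preserves the hypothesis and reverses the torsion, so some
orbit has negative torsion as well.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.rods}]
\setcounter{claim}{0}
We first remove the error $\frac1{20}$.

\begin{claim}
It is enough to treat the case where $g_t(a_k)=r_k(t)$ for all $k$ and $t$, provided
that we obtain the bound $\frac{K-1}4$ in this case.
\end{claim}

\begin{proof}
Two distinct rods are always more than $\frac13$ apart. This is clear if they run on
the same line or on parallel lines. If the lines are perpendicular, the rods reach the
common vertex at times differing by at least $\frac12$, so their distance is at least
$\frac1{2\sqrt2}$. It follows that, for each $t$, the discs of radius $\frac1{10}$
centred at the points $g_t(a_k)$ are disjoint. Put
\[
\psi_t(w)=w+\sum_{k=0}^K\max\big\{0,\,1-10|w-g_t(a_k)|\big\}\,
\big(r_k(t)-g_t(a_k)\big).
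\]
The map $\psi_t-\Id$ is $\frac12$-Lipschitz, so $\psi_t$ is a homeomorphism. It sends
$g_t(a_k)$ to $r_k(t)$. It is the identity for $|w|\le\frac12$ and moves points by at
most $\frac1{20}$, so $|\psi_t(w)-w|\le|w|/10$. The isotopy
$\psi_t\circ g_t\circ\psi_0^{-1}$ fixes $0$ and carries $r_k(0)$ to $r_k(t)$. Its
trajectories are the paths $\psi_t(g_t(z))$, and the variations of argument of
$\psi_t(g_t(z))$ and $g_t(z)$ differ by less than $\frac14$.
\end{proof}

Assume now that $g_t(r_k(0))=r_k(t)$. We pass to the universal cover
$H=\{(\rho,\theta):\rho>0\}$ of $\C\setminus\{0\}$, with projection
$\rho e^{2\pi i\theta}$, and we call $\theta$ the \emph{height}. Lift the isotopy to
$(\hat g_t)$, with $\hat g_0=\Id$. For each $k\le K$ we keep a single lift of the rod,
namely
\[
\hat r_k(t)=\big(|r_k(t)|,\theta_k(t)\big),\qquad
\theta_k(t)=\frac k4+\frac1{2\pi}\arctan(t-t_k).
\]
Then $\hat g_t(\hat r_k(0))=\hat r_k(t)$. The \emph{tether} of rod $k$ at time $t$ is
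the horizontal segment $(0,|r_k(t)|)\times\{\theta_k(t)\}$.

\begin{claim}\label{c.cross}
We have $0=\theta_0(0)<\theta_1(0)<\dots<\theta_K(0)$. The tether of rod $k$ can only
be met by rod $k-1$, which crosses it at time $t_k-2$, and by rod $k+1$, which crosses
it at time $t_k+2$.
\end{claim}

\begin{proof}
Since $|\theta_k-\frac k4|<\frac14$, only consecutive rods can have the same height,
and $\theta_{k+1}-\theta_k\in(-\frac14,\frac34)$. With $s=t-t_k$, we compute
\[
r_{k+1}(t)\,\overline{r_k(t)}=\tfrac52+i\big(s-\tfrac12\big)(s-2).
\]
So $\theta_{k+1}-\theta_k$ has the sign of $(s-\frac12)(s-2)$. It is positive at $t=0$.
At $s=\frac12$, that is at time $t_{k+1}-2$, we have $|r_k|<|r_{k+1}|$. At $s=2$ we
have $|r_{k+1}|<|r_k|$.
\end{proof}

Let $M=H\setminus\{\hat r_0(0),\dots,\hat r_K(0)\}$. The strip $B=\{\rho<1\}$ is simply
connected and contained in $M$. We use it as a base point for $\pi_1(M)$. Since
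$g_t(0)=0$, there is $\eta\in(0,1)$ such that $\hat g_t^{-1}(\{\rho=\eta\})\subset B$
for all $t\in[0,T]$.

Suppose that no rod lies on the tether of rod $k$ at time $t$. Let $m_k(t)$ be the loop
which starts at $(\eta,\theta_k(t))$, follows the tether, goes once counterclockwise
around $\hat r_k(t)$ on a small circle, and comes back. Set
\[
\mu_k(t)=\big[\hat g_t^{-1}(m_k(t))\big]\in\pi_1(M).
\]
The initial heights are distinct, so the elements $\alpha_k=\mu_k(0)$ freely generate
$\pi_1(M)$. Put $\beta_k=\mu_k(t_k)$.

\begin{claim}\label{c.word}
We have $\beta_0=\alpha_0$, and
$\beta_{k+1}=\beta_k^{\pm1}\,\alpha_{k+1}\,\beta_k^{\mp1}$ for $0\le k<K$.
\end{claim}

\begin{proof}
The first equality holds because $t_0=0$. By continuity, $\mu_k(t)$ is constant as
long as no rod meets the tether of rod $k$. By claim~\ref{c.cross}, with
$t_*=t_{k+1}-2=t_k+\frac12$, we thus have
\[
\mu_k(t_*)=\beta_k,\qquad
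\mu_{k+1}(t)=\begin{cases}\alpha_{k+1}&\text{for }0\le t<t_*,\\
\beta_{k+1}&\text{for }t_*<t\le t_{k+1}.\end{cases}
\]
At time $t_*$, rod $k$ crosses the tether of rod $k+1$. The values of $\mu_{k+1}$ just
before and just after are represented, at time $t_*$, by the two loops which follow
this tether with a small detour on one side of $\hat r_k(t_*)$ or on the other. Their
outgoing paths differ by the loop $m_k(t_*)^{\pm1}$. So the two classes are conjugate
by $\beta_k^{\pm1}$.
\end{proof}

By induction, $\beta_k$ is a reduced word in $\alpha_0,\dots,\alpha_k$ in which
$\alpha_0$ occurs. Indeed, no cancellation is possible in claim~\ref{c.word}, because
$\alpha_{k+1}$ does not occur in $\beta_k$. Hence $\beta_K$ does not belong to the
subgroup generated by $\alpha_1,\dots,\alpha_K$.

On the other hand, the punctures in the region $\{\theta>0\}$ are exactly
$\hat r_1(0),\dots,\hat r_K(0)$. Every loop of $M$ based in $B$ and contained in this
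region therefore represents an element of that subgroup. So the loop
$\hat g_T^{-1}(m_K(T))$, which represents $\beta_K$, contains a point $\hat z$ of
height at most $0$. Its image $\hat g_T(\hat z)$ lies on $m_K(T)$. Since
$\theta_K(T)=\frac K4$, this image has height greater than $\frac{K-1}4$. The
projection $z$ of $\hat z$ is the required point.
\end{proof}

\end{document}
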